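\documentclass{article}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sm}{softmax}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Forever Undecided:\\ Time-Averages of Multiplicative Weights Need Not Converge\\ in Zero-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When both players of a zero-sum game learn by multiplicative weights, their time-average strategies approach the \textit{set} of Nash equilibria. We ask whether they converge to a \textit{point} of that set, as the averages of projected gradient dynamics have been known to do since the 1970s. We show that the answer is no for the standard forms of the algorithm, always from the uniform initial condition. First, averages can diverge under \textit{replicator dynamics}, and under \textit{entropic mirror descent} with any square-summable, non-summable step sizes, in games of rank at most four with an interior equilibrium. Second, they can diverge under \textit{anytime Hedge} with its textbook learning rate, where they track a predator--prey limit cycle in logarithmic time. Third, for every \textit{constant step size} there is a $2\times3$ game in which every optimal strategy in an interval is a limit point. Finally, with \textit{sampled actions} and any learning rate $c/\sqrt t$, the empirical frequencies diverge almost surely in one fixed $2\times 3$ game.
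\end{abstract}

\section{Introduction}
Multiplicative weights is a basic model of learning in games, and zero-sum games are where its guarantees are strongest. The strategies played from day to day may cycle \citep{mpp} or move toward the boundary \citep{bp}. Their time-averages nevertheless become optimal \citep{fs}. This fact is commonly summarized by saying that average play converges to a Nash equilibrium.

A regret bound proves less than the summary suggests. It shows that every limit point of the averages is an equilibrium. When the game has a polytope of equilibria, which is common when payoffs have combinatorial structure, the averages might keep moving inside it. Any attempt to say \emph{which} equilibrium learning selects presupposes that they do not.

\emph{Does the time-average of multiplicative weights converge in every zero-sum game?} In Euclidean geometry the corresponding question has a classical positive answer. Averages converge to a single equilibrium for projected gradient flow \citep{bb} and for projected gradient steps that are square-summable but not summable \citep{bruck}. The proofs use the fact that the difference between the squared distances to two equilibria is an affine function of the current strategy. For the Kullback--Leibler (KL) divergence this difference is affine in the \emph{logarithm} of the strategy, and so it does not control the average. To our knowledge the entropic question has remained open.

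\subsubsection*{Contributions}
We answer the question negatively for replicator dynamics and square-summable step sizes (Theorem~\ref{t:rep}), for anytime Hedge (Theorem~\ref{t:any}), for constant step sizes (Theorem~\ref{t:const}), and for sampled play (Theorem~\ref{t:samp}). In every case both players follow the same rule, start from the uniform distribution, and play a fixed matrix game. Theorem~\ref{t:rep} shows in particular that the entropic analogues of both Euclidean theorems are false, already for bilinear payoffs.

\subsubsection*{Related Work and Technical Novelty}
The closest result is due to \citet{moon}. He proves that fictitious play does not converge to a point when a player's optimal strategies are all fully mixed and form a set of positive measure. That argument relies on exact best responses. It does not cover regularized learning, where convergence to a point does hold in the Euclidean cases above. \citet{leal} compares experimentally the equilibria returned by different solvers.

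For replicator dynamics, time-averages are known to converge when there is a unique interior equilibrium, in matrix games \citep{hsv} and in rescaled zero-sum networks \citep{sfspr}. The classical examples of divergent averages come from attracting heteroclinic cycles, either outside the zero-sum class \citep{gau} or under a linearized update \citep{zak}. In those examples the averages do not approach the equilibrium set at all. Chaos in conservative replicator systems has been observed by \citet{saf} and analyzed by \citet{adp}, but chaos is compatible with convergent averages. For sampled play, \citet{mps} prove that the current mixed strategies fail to converge in competitive $2\times2$ games. We prove divergence of the empirical frequencies themselves.

Our first two constructions place a time-varying environment inside a static zero-sum game, a device used by \citet{sfspr} to analyze coevolving systems. We combine it with the path-stretching argument for linked twist maps \citep{pz} in one case, and with the method of averaging \citep{svm} in the other. The main new observation concerns the learning rate $1/\sqrt t$. At this rate the conserved quantities of the continuous dynamics evolve autonomously in $\log t$, and the game can be designed so that their evolution has a limit cycle.

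\section{Preliminaries and Definitions}

\subsubsection*{Zero-Sum Games and Learning Dynamics}
A zero-sum game is a real matrix $A$. The row player chooses a mixed strategy $x$ to maximize $x^\top Ay$, and the column player chooses $y$ to minimize it. The game is \emph{symmetric} if $A^\top=-A$. Write $\sm(z)_j=e^{z_j}/\sum_ke^{z_k}$. We consider the following rules for the row player:
\begin{align}
x(t)&=\sm\Big(\int_0^tAy(s)\,ds\Big)&&\text{(replicator dynamics)},\label{e:rep}\\
x^t&=\sm\Big(\sum_{s<t}\eta_sAy^s\Big)&&\text{(entropic mirror descent)},\label{e:md}\\
x^t&=\sm\Big(\frac c{\sqrt t}\sum_{s<t}Ay^s\Big)&&\text{(anytime Hedge)}.\label{e:any}
\end{align}
Discrete time starts at $1$. The column player follows the same rule with payoff vectors $-A^\top x$. In \emph{sampled} anytime Hedge, the players draw actions independently from $x^t$ and $y^t$, and the opponent's realized actions replace the mixed strategies in the sum.

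The \emph{time-average} is $\frac1t\int_0^tx$ for \eqref{e:rep}, $\sum_{s\le t}\eta_sx^s/\sum_{s\le t}\eta_s$ for \eqref{e:md}, and $\frac1t\sum_{s\le t}x^s$ for \eqref{e:any}. We say it \emph{diverges} if it has no limit. In all the settings we study it approaches the set of optimal strategies. This follows from regret bounds \citep{hsv,njls,cbl} or, for constant steps, from convergence of weakened fictitious play \citep{lc}. Our proofs do not use this fact.

\subsubsection*{Review of the Hopf Bifurcation}
We use the following standard criterion \citep[Chapters 3 and 5]{kuz}.

\begin{theorem}\label{t:hopf}
Let $X_\sigma$ be a smooth family of vector fields with $X_\sigma(0)=0$. Suppose $M=DX_0(0)$ has simple eigenvalues $\pm\ii$ and all other eigenvalues have negative real part. Let $Me=\ii e$, $l^\top M=\ii l^\top$ and $l^\top e=1$, and let $X'',X'''$ be the higher derivatives of $X_0$ at $0$. Suppose that $\re\,l^\top\partial_\sigma DX_\sigma(0)e>0$ at $\sigma=0$, and that
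\[
\re\,l^\top\big[X'''(e,e,\bar e)-2X''\big(e,M^{-1}X''(e,\bar e)\big)+X''\big(\bar e,(2\ii-M)^{-1}X''(e,e)\big)\big]<0 .
\]
Then for all small $\sigma>0$, $X_\sigma$ has a nonconstant, asymptotically stable periodic orbit.
\end{theorem}

\section{Building Zero-Sum Games from Coupled Oscillators}
Zero-sum learning is Hamiltonian in cumulative payoffs \citep[cf.][]{hof}. We use this correspondence in reverse, starting from the Hamiltonian.

Give $\C^d$ the real inner product $\ip{\xi}{\xi'}=\re\sum_k\bar\xi_k\xi'_k$, and let $\nabla_k$ be the gradient in the plane of $\xi_k$. Take a finite set of \emph{types} $s$, with rational weights $m(s)>0$ and features $\varphi(s)\in\C^d$. Take also speeds $\gamma_1,\dots,\gamma_d>0$. Define
\[
Z(\xi)=\sum_sm(s)e^{\ip{\xi}{\varphi(s)}},\qquad H=\log Z,\qquad
x_\xi(s)=\frac{m(s)e^{\ip{\xi}{\varphi(s)}}}{Z(\xi)},\qquad V_k=\ii\gamma_k\nabla_kH .
\]
Note that $\ip{\nabla H}{V}=0$. Fix a point $\xi^0$ for which $x_{\xi^0}$ is rational. The \emph{associated game} has a number of actions of type $s$ proportional to $x_{\xi^0}(s)$, and its payoffs are
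\[
A(s,s')=\sum_k\gamma_k\ip{\varphi_k(s)}{\ii\varphi_k(s')} .
\]
We describe a mixed strategy by the total mass of each type. The uniform strategy is then $x_{\xi^0}$.

\begin{proposition}\label{p:red}
The associated game is symmetric, has rank at most $2d$, and satisfies $(Ax_\xi)(s)=\ip{V(\xi)}{\varphi(s)}$. Under \eqref{e:rep} both players play $x_{\xi(t)}$, where $\dot\xi=V(\xi)$. Under \eqref{e:md} both play $x_{\xi^t}$, where $\xi^{t+1}=\xi^t+\eta_tV(\xi^t)$. In both cases the initial point is $\xi^0$.
\end{proposition}
\begin{proof}
Multiplication by $\ii$ is skew for $\ip\cdot\cdot$, which gives symmetry. The payoffs factor through $\R^{2d}$, which gives the rank bound. The mean of $\varphi$ under $x_\xi$ is $\nabla H(\xi)$, which gives the formula for $Ax_\xi$. Since $-A^\top=A$, the stated trajectories solve the equations of both players.
\end{proof}

Further notation is local to the section that introduces it. The lemmas of the next three sections are proved in Appendix~\ref{a:proofs}.

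\section{Replicator Dynamics \& Square-Summable Step Sizes}\label{s:rep}

\begin{theorem}\label{t:rep}
There is a symmetric zero-sum game of rank at most four, with an interior Nash equilibrium, in which the time-average of the replicator dynamics \eqref{e:rep} diverges. For every positive sequence with $\sum\eta_t=\infty$ and $\sum\eta_t^2<\infty$, there is also such a game for \eqref{e:md}.
\end{theorem}

The uniqueness hypothesis in the known convergence theorems for replicator averages therefore cannot be dropped.

\subsubsection*{Overview of Proof Methods}
One oscillator serves as a clock. It makes a second oscillator rotate alternately about two different centers. By tuning one payoff parameter we prescribe, for every switch of the clock, the half-plane in which the second oscillator lies. Some rarely played actions record this choice in the time-average.

\subsubsection*{A Linked Twist}
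Let $f(p+\ii q)=\cosh p+\cosh q$, $\ell=\log2$, and $f_\pm(\zeta)=f(\zeta\mp\ell)$. Let $\Phi^T_\pm$ be the flow of $\dot\zeta=\ii\nabla f_\pm(\zeta)$. Put $a=f_+(3\ell)$. For $b>a$, consider the annuli $\An_\pm=\{a\le f_\pm\le b\}$. A \emph{crossing} of an annulus is a path inside it that joins its two boundary curves.

\begin{lemma}\label{l:twist}
There are $b>a$, $\delta>0$, $q_0>0$ and a compact interval $J\subset(0,\infty)$ with the following property. Let $J'\subseteq J$ be a compact interval. Let $\zeta:J'\to\An_\pm$ be either a crossing that misses the real axis, or the constant $3\ell\in\An_+$ with $J'=J$. Suppose $\zeta'$ is continuous and $|\zeta'(T)-\Phi_\pm^T(\zeta(T))|\le\delta$ on $J'$. Then for each $\omega\in\{-1,1\}$ there is a compact subinterval on which $\zeta'$ is a crossing of $\An_\mp$ with $\omega\im\zeta'\ge q_0$.
\end{lemma}

\subsubsection*{The Clock}
Let $d=2$, $\xi_1=p+\ii q$ and $\xi_2=u+\ii v$. For a positive integer $L$, a finite set $K\subset\mathbb Z^4$, a rational $\eps>0$, a constant $\kappa>0$ and a parameter $T\in J$, set
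\begin{equation}\label{e:clock}
Z=f(\xi_2)+\eps\big(e^{Lu}f_+(\xi_1)+e^{-Lu}f_-(\xi_1)\big)+\eps^2\sum_{k\in K}e^{\ip\xi k},
\qquad\gamma_1=\frac T{\kappa\eps},\quad\gamma_2=1 .
\end{equation}
Expanding the hyperbolic cosines writes $Z$ as a sum of exponentials with rational weights and integer features. We treat each term as a separate type. Start at $\xi^0=(3\ell,-\ii\ell)$, where every exponential is a power of $2$.

A \emph{trajectory} means either the solution of $\dot\xi=V(\xi)$, or the polygon that reaches the iterate $\xi^n$ of Proposition~\ref{p:red} at time $\sum_{j<n}\eta_j$. Put $\rho=0$ in the first case and $\rho=\sum\eta_j^2$ in the second.

\begin{lemma}\label{l:clock}
One can choose $L,K,\eps,\kappa$, constants $\theta,\rho_0>0$, a closed ball $\mathcal B\ni\xi^0$ and a linear functional $\Lambda$ so that the following holds for all $T\in J$ and $\rho\le\rho_0$. Suppose the trajectory stays in $\mathcal B$ up to a time $t$ at which $u=0$, $\mp v>0$ and $\xi_1\in\An_\pm$. Then:
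\begin{enumerate}
\item[(i)] The next zero $t'$ of $u$ satisfies $\theta/2\le t'-t\le2\theta$ and $\pm v(t')>0$, and the trajectory stays in $\mathcal B$ until $t'$. If $t$ depends continuously on $T$, so does $t'$.
\item[(ii)] $|\xi_1(t')-\Phi_\pm^T(\xi_1(t))|\le\delta$.
\item[(iii)] If $\omega\in\{-1,1\}$ and $\omega q\ge q_0$ at both $t$ and $t'$, then $\omega\int_t^{t'}\Lambda(x_{\xi(s)})\,ds\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:rep}]
Multiplying the payoffs by a small constant is equivalent to multiplying the steps by it. We may therefore assume $\rho\le\rho_0$.

Let $\omega_n=(-1)^j$ for $j!\le n<(j+1)!$. Apply Lemmas~\ref{l:clock} and~\ref{l:twist} alternately, starting from the constant path $3\ell$. This gives nested compact intervals $J\supseteq J_1\supseteq J_2\supseteq\cdots$ with the following property. On $J_n$ the $n$-th positive zero $t_n$ of $u$ is defined and continuous, and $T\mapsto\xi_1(t_n)$ is a crossing with $\omega_nq\ge q_0$. It crosses $\An_-$ for odd $n$ and $\An_+$ for even $n$.

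Fix $T\in\bigcap_nJ_n$. The trajectory remains in $\mathcal B$. By (iii), $\omega_n\int_{t_n}^{t_{n+1}}\Lambda(x_\xi)\ge1$ whenever $\omega_n=\omega_{n+1}$. The ratio of the length of a block of equal signs to the total length of the earlier blocks tends to infinity. Hence the average of $\Lambda(x_\xi)$ has upper limit at least $1/(2\theta)$ and lower limit at most $-1/(2\theta)$. In discrete time, $\sum_{j\le n}\eta_j\Lambda(x^j)$ differs from the integral along the polygon by $O(\rho)$, so the same conclusion holds. Since $\Lambda$ is linear, the time-average diverges.

Finally, $Z$ is coercive. At its minimizer $\xi^*$ we have $Ax_{\xi^*}=0$, so $x_{\xi^*}$ is an interior optimal strategy for both players.
\end{proof}

\section{Anytime Hedge}\label{s:any}

\begin{theorem}\label{t:any}
For every $c\ge11$ there is a symmetric zero-sum game with payoffs in $[-1,1]$ in which the time-average of anytime Hedge \eqref{e:any} diverges.
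\end{theorem}

The textbook rate for $n$ actions and losses in $[0,1]$ is $\sqrt{8\log n/t}$ \citep[Section 2.3]{cbl}. For payoffs in $[-1,1]$ this means $c=\sqrt{2\log n}$. Our games are the multiples $A/c$ of a single matrix, and duplicating all actions equally raises $n$ without changing the dynamics. The theorem therefore covers this tuning.

\subsubsection*{Overview of Proof Methods}
We build three coupled oscillators whose continuous dynamics have three exact conservation laws. Under \eqref{e:any}, the discrete steps feed energy into each oscillator and the decreasing learning rate drains it. We tune the two effects so that they nearly cancel. What remains is a Lotka--Volterra equation for the three energies in the time variable $\eps\log t$. This motion is too slow for averaging to smooth it out.

\subsubsection*{A Predator--Prey Cycle}
\begin{lemma}\label{l:cycle}
For some rational $\sigma>0$, the system
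\begin{equation}\label{e:lv}
\dot N_k=F_k(N):=N_k\big(B(N-\ones)\big)_k,\qquad
B=\begin{pmatrix}\sigma-1&-2&-1\\1&0&0\\-2&0&-1\end{pmatrix},
\end{equation}
has an asymptotically stable periodic orbit $\Gamma\subset(0,\infty)^3$ on which $N_3$ is not constant.
\end{lemma}

\subsubsection*{The Game and Its Conservation Laws}
Fix this $\sigma$. For a rational $\lambda>0$ put $\delta=\lambda^2/4$. Let $\nu$ be the measure of total mass one on $b\in\{0,1\}^3$ whose means $\mu_k=\E_\nu b_k$ and mixed moments are
\begin{gather*}
\mu_1^{-1}=2+(7+\sigma)\delta,\qquad\mu_2^{-1}=2,\qquad\mu_3^{-1}=2-2\delta,\qquad\E_\nu b_1b_2b_3=\tfrac18,\\
\E_\nu b_1b_2=(1-\tfrac72\delta)\mu_1\mu_2,\qquad\E_\nu b_1b_3=(1-\delta)\mu_1\mu_3,\qquad\E_\nu b_2b_3=\mu_2\mu_3 .
\end{gather*}
By inclusion--exclusion these moments determine $\nu$. It is rational, and it tends to the uniform distribution as $\lambda\to0$. The types are pairs $s=(b,\rho)$, where $\rho_1,\rho_2,\rho_3$ are sixth roots of unity. Their weights and features are
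\[
m(b,\rho)=6^{-3}\Big(\nu(b)+\frac{\lambda\mu_1}2\,b_2(2b_1-1)\re\rho_2\Big),\qquad
\varphi_k(b,\rho)=\sqrt{2/\mu_k}\;b_k\rho_k .
\]
Fix $\lambda$ so small that $m>0$ and $\sqrt3\sum_k\mu_k^{-1}<11$. This is possible because $6\sqrt3<11$. Finally, for a small $\eps>0$, let
\[
\gamma_k=1+\tfrac12\eps r_k,\qquad r=-B\ones,\qquad D=\delta\,\mathrm{diag}(1,\tfrac32,2).
\]

Write $I_k=|\xi_k|^2/2$ and $g_k=\frac16\sum_{\rho^6=1}\exp\big(\sqrt{2/\mu_k}\,\ip{\xi_k}\rho\big)$. Define the \emph{energies}
\[
E_1=\mu_1(g_1-1),\qquad E_3=\mu_3(g_3-1),\qquad E_2=H-E_1-E_3 .
\]
A dot over a function of $\xi$ denotes its derivative along $V$. We write $O_n$ for an analytic function of $(\xi,\eps)$ whose Taylor terms have degree at least $n$, where $\eps$ counts as degree two.

\begin{lemma}\label{l:drift}
We have $Z\ge1$, $Z=1+O_2$, $V=\ii\xi+O_2$, $E_k=I_k+O_3$ and $\dot E_k=0$. Moreover, there are polynomials $\chi_k=O_3$ such that
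\[
Q_k:=-\tfrac12\ip{\nabla E_k}{\xi+\dot V}=E_k\big(\eps r_k+(BDE)_k\big)+\dot\chi_k+O_5 .
\]
\end{lemma}

\subsubsection*{Tracking the Cycle}
Take the associated game with $\xi^0=0$. Its uniform strategy is a rest point, so we add one more type $*$ to set the oscillators in motion. It makes up half of all actions. For a vector $\zeta\in\C^3$ to be chosen, its payoffs are
\[
A(s,*)=-A(*,s)=10+\sqrt\eps\,\ip\zeta{\varphi(s)},\qquad A(*,*)=0 .
\]
Run \eqref{e:any} on $A$ with $c=1$. By the payoff formula in Proposition~\ref{p:red} and induction, both players put some mass $w_t$ on $*$ and distribute the rest as $x_{\xi^t}$. Here $\xi^1=0$ and
\begin{align}
\xi^{t+1}&=\sqrt{\tfrac t{t+1}}\,\Big(\xi^t+t^{-1/2}\big[(1-w_t)V(\xi^t)+w_t\sqrt\eps\,\zeta\big]\Big),\label{e:xi}\\
\frac{w_t}{1-w_t}&=\frac1{Z(\xi^t)}\exp\Big(-t^{-1/2}\sum_{j<t}\big[10+(1-w_j)\sqrt\eps\,\ip\zeta{\nabla H(\xi^j)}\big]\Big).\label{e:w}
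\end{align}
Define the rescaled and corrected energies $N^t=\eps^{-1}D\big(E(\xi^t)-t^{-1/2}\chi(\xi^t)\big)$.

\begin{lemma}\label{l:track}
There are $\zeta$, $t_0$ and $C>0$ such that, for all sufficiently small $\eps$ and all $t\ge t_0$,
\[
|\xi^t|\le C\sqrt\eps,\qquad|N^{t+1}-N^t|\le C\big(\eps t^{-1}+t^{-3/2}\big).
\]
Moreover, $w_t\to0$ and $\limsup_tN_3^t-\liminf_tN^t_3\ge1/C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:any}]
For small $\eps$ all entries of $A$ are at most $11$ in absolute value. Anytime Hedge on $A/c$ with constant $c$ coincides with anytime Hedge on $A$ with constant $1$, so it suffices to treat the latter.

Consider the linear functional
\[
\Lambda(x)=\frac{\mu_3D_{33}}\eps\left(\frac{x(b=001)}{\nu(001)}-\frac{x(b=000)}{\nu(000)}\right).
\]
As $t\to\infty$,
\[
\Lambda(x^t)=\frac{(1-w_t)D_{33}E_3(\xi^t)}{\eps Z(\xi^t)}=N_3^t+O(\sqrt\eps)+o(1).
\]
By Lemma~\ref{l:track},
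\[
\frac1t\sum_{s=t_0}^t|N^s-N^t|\le\frac1t\sum_{j=t_0}^tj\,|N^{j+1}-N^j|\le C\eps+o(1).
\]
The value of $\Lambda$ at the time-average is therefore $N_3^t+O(\sqrt\eps)+o(1)$. For small $\eps$ this has no limit.
\end{proof}

\section{Constant Step Sizes \& Sampled Play}\label{s:small}
For the two remaining rules, $2\times3$ games suffice.

\subsubsection*{Constant Step Sizes}
For $0<\delta\le1/6$ let
\[
A_\delta=\begin{pmatrix}0&\delta+\frac23&\delta-\frac23\\[2pt]0&\delta-\frac13&\delta+\frac13\end{pmatrix}.
\]
If the first row has probability $x$, the three columns pay $0$ and $\delta\pm(x-\frac13)$. So $x$ is optimal exactly when $|x-\frac13|\le\delta$. \citet{moon} uses games of this shape for fictitious play.

\begin{theorem}\label{t:const}
For every $\eta>0$ and all sufficiently small $\delta$, every optimal strategy of the row player in $A_\delta$ is a limit point of the time-average of \eqref{e:md} with $\eta_t\equiv\eta$.
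\end{theorem}

Let $x_t$ be the probability of the first row, and let $(y_t^0,y_t^+,y_t^-)$ be the column strategy. The KL divergence from the central equilibrium is
\[
E_t=\mathrm{KL}\big((\tfrac13,\tfrac23)\,\|\,(x_t,1-x_t)\big)-\log y_t^0 .
\]
Discrete steps increase this quantity, as in \citet{bp}, while play of the suboptimal columns decreases it. For small $\delta$ the decrease never takes it below its initial value.

\begin{lemma}\label{l:energy}
For every $\eta>0$ and all sufficiently small $\delta$, we have $E_t\ge E_1>\log3$ for all $t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:const}]
Let $\bar x_t$ be the time-average and $p_t=\log\frac{x_t}{1-x_t}$. Then
\begin{equation}\label{e:bounce}
p_{t+1}=p_t+\eta(y_t^+-y_t^-),\qquad
y_{t+1}^\pm/y_{t+1}^0=\exp\big(-\eta t[\delta\pm(\bar x_t-\tfrac13)]\big).
\end{equation}
Suppose $\limsup\bar x_t<\frac13+\delta$. Then $\sum y_t^-<\infty$, so $p_t$ has a limit in $(-\infty,\infty]$. Hence $x_t$ and $\bar x_t$ tend to a common limit $x_\infty<\frac13+\delta$. The limit of $p_t$ is thus finite, so $\sum y_t^+<\infty$ and $y_t^0\to1$. By \eqref{e:bounce} this forces $x_\infty\ge\frac13-\delta$. Then $x_\infty\in[\frac16,\frac12]$ and $\lim E_t\le\log2$, contradicting Lemma~\ref{l:energy}.

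The same argument with the two columns exchanged rules out $\liminf\bar x_t>\frac13-\delta$. Since $\bar x_{t+1}-\bar x_t\to0$, every point of $[\frac13-\delta,\frac13+\delta]$ is a limit point.
\end{proof}

\subsubsection*{Sampled Play}
Let the row player choose $a\in\{-1,1\}$ and the column player choose $b\in\{-1,0,1\}$, with payoff $ab$. This is Matching Pennies with an option to abstain. Every column strategy with mean zero is optimal.

\begin{theorem}\label{t:samp}
For every $c>0$, under sampled anytime Hedge in this game, the empirical frequency of $b=0$ almost surely has upper limit $1/3$ and lower limit strictly below $1/3$.
\end{theorem}

Let $a_t,b_t$ be the realized actions and put $\xi_t=(p_t,q_t)=ct^{-1/2}\sum_{s<t}(b_s,-a_s)$. At time $t$ the actions have probabilities proportional to $e^{ap_t}$ and $e^{bq_t}$. Their conditional means are $\partial_pH(\xi_t)$ and $\partial_qH(\xi_t)$, where
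\[
H(p,q)=\log\cosh p+\log\frac{1+2\cosh q}3 .
\]
The next lemma says that $H$ lingers near every level for long stretches of time.

\begin{lemma}\label{l:tube}
Fix $0<\alpha<\beta$ and an integer $M\ge2$. Almost surely there are infinitely many $t$ such that $\alpha<H(\xi_s)<\beta$ for all $s\in[2t,2Mt]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:samp}]
By the strong law for martingales with bounded increments, the frequency of $b=0$ differs by $o(1)$ from the average of $(1+2\cosh q_s)^{-1}$. These terms are at most $\frac13$, and they are close to $\frac13$ when $H$ is small. Applying Lemma~\ref{l:tube} along a sequence with $\beta\to0$ and $M\to\infty$ shows that the upper limit is $\frac13$.

Next take $(\alpha,\beta,M)=(1,2,2)$. On the resulting windows $[2t,4t]$ the point $\xi_s$ is bounded, and
\[
p_{s+1}q_{s+1}-p_sq_s=cs^{-1/2}(q_sb_s-p_sa_s)+O(1/s).
\]
Multiplying by $\sqrt s$ and summing by parts over the window gives $\sum(q_sb_s-p_sa_s)=O(\sqrt t)$. Apply the strong law again, to these terms multiplied by the indicator of $H(\xi_s)\le2$. It gives $\sum(q\,\partial_qH-p\,\partial_pH)(\xi_s)=o(t)$.

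By convexity, $p\,\partial_pH+q\,\partial_qH\ge H\ge1$ on the window. So the mean of $q\,\partial_qH$ over the window is at least $\frac12-o(1)$. On $\{H\le2\}$ we have $\frac13-(1+2\cosh q)^{-1}\ge\kappa\,q\,\partial_qH$ for some constant $\kappa>0$. The frequency at time $4t$ is therefore at most $\frac13-\frac\kappa4+o(1)$.
\end{proof}

\section{Discussion}
Multiplicative weights solves zero-sum games, but in general there is no equilibrium that it can be said to select. Results about the equilibrium it learns need hypotheses on the game, the learning rate or the initial condition.

Our results have some limits. In a game with an interior equilibrium, replicator dynamics preserve volume and have bounded orbits in cumulative payoff coordinates \citep{mpp}. Birkhoff's theorem then gives convergent averages from almost every start, so the divergent orbit of Theorem~\ref{t:rep} is necessarily exceptional in continuous time. The games in Theorems~\ref{t:rep} and~\ref{t:any} have low rank but many actions. We have not optimized the constant $11$, and Theorem~\ref{t:any} makes no claim for smaller $c$. It would be interesting to find small examples, and to decide the same question for regret matching and counterfactual regret minimization.

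\appendix
\section{Proofs}\label{a:proofs}

\subsection{Proofs for Replicator Dynamics from Section~\ref{s:rep}}

\subsubsection{Proof of Lemma~\ref{l:twist}}
\paragraph{The annuli.}
Let $P(h)$ be the period of the flow on the convex curve $\{f=h\}$, for $h>2$. It is analytic in $h$. It tends to $0$ as $h\to\infty$, because the curve has length $O(\log h)$ and $|\nabla f|^2\ge h^2/2-2$ on it. Thus $P$ is not constant, and $P(b)\ne P(a)$ for all $b>a$ close enough to $a$.

The curve $\{f_+=a\}$ meets the real axis at $3\ell$, where $f_->a$, and at $-\ell$, where $f_-<a$. The reflection $p\mapsto-p$ exchanges $f_+$ and $f_-$. So we can choose $b$ with $P(b)\neq P(a)$, and $\delta>0$, such that the closed $\delta$-neighborhood $\An^\delta_\pm$ of $\An_\pm$ has two properties:
\begin{itemize}
\item It misses the center $\pm\ell$.
\item It meets one real half-line from $\pm\ell$ only where $f_\mp>b$, and the other only where $f_\mp<a$.
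\end{itemize}
The compact sets $\An_\pm^\delta\cap\An_\mp$ then miss the real axis. Choose $q_0>0$ with $|q|\ge q_0$ on them.

Consider a path in $\An_\pm^\delta$ whose polar angle about $\pm\ell$ changes by at least $4\pi$. In each closed half-plane $\{\omega q\ge0\}$ it has a subpath joining the two half-lines. Along this subpath $f_\mp$ passes between a value below $a$ and a value above $b$. So it contains a crossing of $\An_\mp$, on which $\omega q\ge q_0$. It remains to show that $\zeta'$ winds by at least $4\pi$.

\paragraph{The winding.}
On level $h$, the angle gained in time $T$ differs from $2\pi T/P(h)$ by at most $2\pi$. Let $J=[T_0,T_0+5P(a)]$, with $T_0$ so large that $|T/P(a)-T'/P(b)|\ge6$ for all $T,T'\in J$.

If $\zeta\equiv3\ell$, the angle of $T\mapsto\Phi_+^T(\zeta)$ changes by at least $10\pi-4\pi$. If $\zeta$ is a crossing that misses the real axis, its own angle changes by at most $\pi$. The angle of $T\mapsto\Phi_\pm^T(\zeta(T))$ then changes by at least $12\pi-4\pi-\pi$. In both cases the change is at least $6\pi$. A displacement of size at most $\delta$ alters each angle by less than $\pi/2$, so $\zeta'$ winds by at least $5\pi$.\qed

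\subsubsection{Proof of Lemma~\ref{l:clock}}
We choose $L$ and $\kappa$ first, then $K$, and finally $\eps$ and $\rho_0$. For fixed $L,\kappa,K$, the field $V$ of \eqref{e:clock} converges as $\eps\to0$ to
\begin{equation}\label{e:limit}
\dot\xi_1=\frac{\ii T}{\kappa f(\xi_2)}\big(e^{Lu}\nabla f_+(\xi_1)+e^{-Lu}\nabla f_-(\xi_1)\big),\qquad
\dot\xi_2=\frac{\ii\nabla f(\xi_2)}{f(\xi_2)} .
\end{equation}
The convergence is in $C^1$ on compact sets, uniformly in $T\in J$. The limit does not depend on $K$.

\paragraph{Half-turns of the limit system.}
The variable $\xi_2$ moves on the curve $f=f(\ii\ell)=\frac94$. It travels from $-\ii\ell$ to $\ii\ell$ through $\{u>0\}$ in some time $\theta$, and returns symmetrically through $\{u<0\}$. Let $\kappa=\frac49\int_0^\theta e^{Lu(s)}ds$ along the first half-turn. Then $\kappa\to\infty$ as $L\to\infty$.

On the half-turn starting at $\mp\ii\ell$, the coefficient of $\ii\nabla f_\pm$ is positive and has integral $T$. The coefficient of $\ii\nabla f_\mp$ has integral at most $T\theta/\kappa$. By Gronwall's inequality, this half-turn maps each $\zeta\in\An_\pm$ to $\Phi_\pm^T(\zeta)+O(1/\kappa)$, uniformly in $\zeta$ and $T$. Fix $L$ so that the error is at most $\delta/2$. Let $\mathcal B$ be a closed ball containing all these half-turn orbits in its interior.

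\paragraph{The functional.}
Consider the function $q\max(r-|u|,0)$ for small $r>0$. Along a half-turn it vanishes outside two short time intervals at the ends. If $r$ is small enough, $q$ varies by less than $q_0/4$ on each of them. So a large multiple $\Theta_0$ of this function satisfies $\omega\int_0^\theta\Theta_0\ge3$ on every half-turn that has $\omega q\ge q_0/2$ at both ends.

By the Stone--Weierstrass theorem there is a finite sum $\Theta=\sum_{k\in K}\alpha_ke^{\ip\xi k}$, with $K\subset\mathbb Z^4$, that is within $1/\theta$ of $\Theta_0$ on $\mathcal B$. This fixes $K$, and $\omega\int_0^\theta\Theta\ge2$ on the same half-turns. Put $\Lambda(x)=\frac94\eps^{-2}\sum_{k\in K}\alpha_kx(k)$, so that $\Lambda(x_\xi)=\frac94\Theta(\xi)/Z(\xi)$.

\paragraph{The perturbation.}
The flow conserves $Z$. Since $\ip{\nabla Z}V=0$, any portion of the $j$-th polygon segment that starts at its vertex and lies in $\mathcal B$ changes $Z$ by $O(\eta_j^2)$, uniformly in $\eps\le1$ and $T$. Hence $f(\xi_2)=\frac94+O(\eps+\rho)$ for as long as the trajectory has stayed in $\mathcal B$. In particular, $\xi_2(t)=\mp\ii\ell+O(\eps+\rho)$, however large $t$ is.

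All steps have size at most $\sqrt\rho$. By Gronwall's inequality, as $\eps,\rho\to0$ the trajectory after time $t$ becomes uniformly close to the solution of \eqref{e:limit} from $(\xi_1(t),\mp\ii\ell)$, for a time slightly longer than $\theta$. Near $\xi_2=\ii\ell$ and near $\xi_2=-\ii\ell$, the velocity of $u$ has a fixed sign and is bounded away from zero. This holds for the polygon as well as the flow. So the next zero of $u$ is transversal, occurs at time $t+\theta+o(1)$, and varies continuously with $T$. All three claims follow once $\eps$ and $\rho_0$ are small.\qed

\subsection{Proofs for Anytime Hedge from Section~\ref{s:any}}

\subsubsection{Proof of Lemma~\ref{l:cycle}}
In the coordinates $z=\log N$ the system is $\dot z=B(\exp(z)-\ones)$. Let $M$ be the value of $B$ at $\sigma=0$. Its characteristic polynomial is $(s^2+1)(s+2)$. The eigenvectors in Theorem~\ref{t:hopf} are
\[
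e=(1,\,-\ii,\,-1+\ii),\qquad l=\frac1{3-\ii}\Big(1,\,2\ii,\,\frac{-1+\ii}2\Big).
\]
The first condition holds because $\re(l_1e_1)=3/10$.

With products taken coordinatewise, $X''(z,z')=M(zz')$ and $X'''(z,z',z'')=M(zz'z'')$. We have $e^2=(1,-1,-2\ii)$ and
\[
h:=(2\ii-M)^{-1}Me^2=(1,-\ii,2\ii),
\]
as one checks from $M(h+e^2)=(2\ii,2,-4)=2\ii h$. The quantity in the second condition is therefore
\[
\re\big[\ii\,l^\top(\bar eh-e^2\bar e)\big]=\re\big[\ii\,l^\top(0,\,1+\ii,\,4-4\ii)\big]=\re\frac{\ii(-2+6\ii)}{3-\ii}=-\frac85 .
\]
So $\Gamma$ exists for all small $\sigma>0$. If $N_3$ were constant on $\Gamma$, the third equation would make $N_1$ constant, and the first would then make $N_2$ constant. This is impossible.\qed

\subsubsection{Proof of Lemma~\ref{l:drift}}
\paragraph{The Hamiltonian.}
Write $\xi_2=p+\ii q$. Summing over types gives
\[
Z=\E_\nu\prod_kg_k^{b_k}+\frac{\lambda\mu_1}2(g_1-1)(1+g_3)\cdot\frac16\sum_{\rho^6=1}(\re\rho)\,e^{2\ip{\xi_2}\rho}.
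\]
Thus $H$ depends on $\xi_1$ only through $g_1$, and on $\xi_3$ only through $g_3$. It follows that $g_1$, $g_3$ and $H$ are conserved by $V$, so $\dot E_k=0$.

The sixth roots of unity have the same moments as the uniform measure on the circle up to degree five. Hence $g_k=1+I_k/\mu_k+I_k^2/(4\mu_k^2)+O_6$, and the last average in the formula for $Z$ equals $p+O_3$. Taking logarithms gives
\[
H=I_1+I_2+I_3+\lambda pI_1+K(I)+O_5,
\]
where
\[
K=\sum_k\frac{\mu_k^{-1}-2}4I_k^2+\sum_{j<k}\Big(\frac{\E_\nu b_jb_k}{\mu_j\mu_k}-1\Big)I_jI_k
=\delta\Big(\frac{7+\sigma}4I_1^2-\frac12I_3^2-\frac72I_1I_2-I_1I_3\Big).
\]
The convex function $H$ vanishes at $0$ together with its gradient, so $Z\ge1$. We also obtain $E_1=I_1+O_4$, $E_3=I_3+O_4$ and $E_2=I_2+\lambda pI_1+O_4$.

\paragraph{The drift.}
Let $K_k=\partial K/\partial I_k$. Put $\Omega_k=1+\frac12\eps r_k+K_k$ for $k=2,3$, and $\Omega_1=1+\lambda p+\frac12\eps r_1+K_1$. Then
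\[
V_k=\ii\Omega_k\xi_k+O_4\quad(k=1,3),\qquad V_2=\ii(\Omega_2\xi_2+\lambda I_1)+O_4 .
\]
In particular, $\dot I_1,\dot I_3=O_5$ and $\dot I_2=O_3$, so $\dot\Omega_2=O_3$. Differentiating along $V$, we find that $W=-\frac12(\xi+\dot V)$ satisfies
\[
W_k=\tfrac12(\Omega_k^2-1-\ii\dot\Omega_k)\xi_k+O_4\quad(k=1,3),\qquad
W_2=\tfrac12(\Omega_2^2-1)\xi_2+\tfrac12\lambda I_1+O_4 .
\]
Since $W=O_2$, the $O_4$ terms of $E_k$ contribute only $O_5$ to $Q_k=\ip{\nabla E_k}W$. Modulo $O_5$,
\begin{align*}
Q_1&=\ip{\xi_1}{W_1}=I_1(\eps r_1+2K_1+2\lambda p+\lambda^2p^2),\\
Q_2&=\ip{\xi_2+\lambda I_1}{W_2}+\lambda p\ip{\xi_1}{W_1}=I_2(\eps r_2+2K_2)+\tfrac12\lambda I_1(p+\lambda I_1)+2\lambda^2p^2I_1,\\
Q_3&=\ip{\xi_3}{W_3}=I_3(\eps r_3+2K_3).
\end{align*}

\paragraph{Removing the oscillating terms.}
We have $\dot p=-q+O_3$ and $\dot q=p+\lambda I_1+O_3$. Modulo $O_5$, the derivative of $qI_1$ is therefore $(p+\lambda I_1)I_1$, and the derivative of $pqI_1$ is $2(p^2-I_2)I_1$. Set
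\[
\chi_1=2\lambda qI_1+\tfrac12\lambda^2pqI_1,\qquad\chi_2=\tfrac12\lambda qI_1+\lambda^2pqI_1,\qquad\chi_3=0 .
\]
Using $\lambda^2=4\delta$, we get modulo $O_5$
\begin{align*}
Q_1-\dot\chi_1&=I_1(\eps r_1+2K_1-2\lambda^2I_1+\lambda^2I_2)=I_1\big(\eps r_1+\delta[(\sigma-1)I_1-3I_2-2I_3]\big),\\
Q_2-\dot\chi_2&=I_2(\eps r_2+2K_2+2\lambda^2I_1)=I_2(\eps r_2+\delta I_1),\\
Q_3-\dot\chi_3&=I_3\big(\eps r_3-2\delta[I_1+I_3]\big).
\end{align*}
These are $I_k(\eps r_k+(BDI)_k)$. Replacing $I$ by $E$ changes them by $O_5$.\qed

\subsubsection{Proof of Lemma~\ref{l:track}}
\paragraph{A trapping neighborhood.}
Let $\Psi^\tau$ be the flow of \eqref{e:lv}. Fix $n_-<n_+$ strictly between the extreme values of $N_3$ on $\Gamma$. By asymptotic stability and continuity, there are a compact neighborhood $U$ of $\Gamma$, a time $T$ and a margin $\beta\in(0,1)$ such that for every $N\in U$:
\begin{itemize}
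\item the ball of radius $\beta$ about $\Psi^T(N)$ lies in $U$;
\item as $\tau$ ranges over $[0,T]$, the third coordinate of $\Psi^\tau(N)$ takes a value above $n_++\beta$ and a value below $n_--\beta$.
\end{itemize}
Let $U'$ be the closed unit neighborhood of $\Psi^{[0,T]}(U)$. Choose $R$ with $4\sum_kN_k/D_{kk}\le R^2$ on $U'$.

\paragraph{Reaching the neighborhood.}
The gradient $\nabla H$ is bounded and $Z\ge1$. So for bounded $\zeta$ and small $\eps$, \eqref{e:w} gives $w_t\le e^{-9(t-1)/\sqrt t}$ for all $t$. In particular, $w_t=O(t^{-1})$ and $\sum_{t\ge2}w_t<0.01$.

Fix $t$ and let $\eps\to0$. By induction in \eqref{e:xi}--\eqref{e:w}, $w_t$ tends to a limit $\bar w_t$ independent of $\zeta$, and $\xi^t/\sqrt\eps\to\alpha_t\zeta$. Here $\alpha_1=0$ and
\[
\alpha_{t+1}=\frac{(\sqrt t+\ii)\alpha_t+\bar w_t(1-\ii\alpha_t)}{\sqrt{t+1}} .
\]
Since $\bar w_1=\frac12$, we have $\alpha_2=1/\sqrt8$. Since $|\sqrt t+\ii|=\sqrt{t+1}$, the modulus of $\alpha_t$ changes by at most $\bar w_t(1+|\alpha_t|)$ in one step. Hence $\frac14\le|\alpha_t|\le\frac12$ for all $t\ge2$.

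Fix $N^*\in\Gamma$. Given $t_0\ge2$, let $\zeta_k=\alpha_{t_0}^{-1}\sqrt{2N_k^*/D_{kk}}$. Then $\zeta$ is bounded independently of $t_0$. Moreover, $N^{t_0}\to N^*$ as $\eps\to0$. So $N^{t_0}\in U$ and $|\xi^{t_0}|\le R\sqrt\eps$ for small $\eps$.

\paragraph{One step.}
From now on, implied constants do not depend on $t$, $t_0$ or $\eps$. Suppose $t\ge t_0$ and $|\xi^t|\le R\sqrt\eps$. By \eqref{e:xi},
\[
\xi^{t+1}=\xi^t+t^{-1/2}V(\xi^t)-\frac{\xi^t}{2t}+O(\sqrt\eps\,t^{-3/2}).
\]
Differentiating the identity $\ip{\nabla E_k}V=0$ along $V$ gives $\nabla^2E_k[V,V]=-\ip{\nabla E_k}{\dot V}$. Taylor's formula therefore yields
\begin{align*}
E(\xi^{t+1})-E(\xi^t)&=t^{-1}Q(\xi^t)+O(\eps t^{-3/2}),\\
(t+1)^{-1/2}\chi(\xi^{t+1})-t^{-1/2}\chi(\xi^t)&=t^{-1}\dot\chi(\xi^t)+O(\eps t^{-3/2}).
\end{align*}
Subtract these and apply Lemma~\ref{l:drift}, using $DE(\xi^t)/\eps=N^t+O(\sqrt\eps)$ and $r=-B\ones$. We obtain
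\begin{equation}\label{e:euler}
N^{t+1}-N^t=\frac\eps t\big(F(N^t)+O(\sqrt\eps)\big)+O(t^{-3/2}).
\end{equation}
For large $t_0$ we also have $|\xi^{t+1}|\le2R\sqrt\eps$, and hence $|\xi^{t+1}|^2/\eps=2\sum_kN_k^{t+1}/D_{kk}+O(\sqrt\eps)$. By the choice of $R$, the bound $|\xi^t|\le R\sqrt\eps$ thus persists as long as $N^t\in U'$.

\paragraph{All times.}
Equation \eqref{e:euler} is an Euler scheme for \eqref{e:lv} in the time $\tau_t=\eps\sum_{j<t}1/j$, which tends to infinity. Over any window of length $T$ in this time, its errors sum to $O(\sqrt\eps+t_0^{-1/2})$. Suppose $s\ge t_0$, $N^s\in U$ and $|\xi^s|\le R\sqrt\eps$. The discrete Gronwall inequality gives
\[
|N^t-\Psi^{\tau_t-\tau_s}(N^s)|=O(\sqrt\eps+t_0^{-1/2})\qquad\text{for }0\le\tau_t-\tau_s\le T,
\]
up to and including the first exit from $U'$.

Fix $t_0$ large and then take $\eps$ small, so that this error is below $\beta/2$. Then no exit occurs. The time mesh is at most $\eps$, so $N_3^t$ rises above $n_+$ and falls below $n_-$ within the window, and the last iterate of the window lies in $U$. Induction over consecutive windows proves the lemma.\qed

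\subsection{Proofs for Constant Step Sizes \& Sampled Play from Section~\ref{s:small}}

\subsubsection{Proof of Lemma~\ref{l:energy}}
Let $q_t=-\eta\sum_{s<t}(x_s-\frac13)$. By \eqref{e:bounce}, $E_t=F(p_t)+G_t(q_t)$, where
\[
F(p)=\log(1+e^p)-p/3+\text{const},\qquad G_t(q)=\log\big(1+2e^{-\eta\delta(t-1)}\cosh q\big).
\]
Here $\min F=0$, and $E_1=F(0)+\log3$ with $F(0)>0$. Write $x=x_t$, $n=y_t^++y_t^-$ and $d=y_t^+-y_t^-=n\tanh q_t$. At $(p_t,q_t)$ we have
\[
F'=x-\tfrac13,\qquad F''=x(1-x),\qquad G_t'=d,\qquad G_t''=n-d^2 .
\]
The update is $p_{t+1}=p_t+\eta G_t'$ and $q_{t+1}=q_t-\eta F'$, so the first-order terms in the change of $F+G_t$ cancel. Each coordinate moves by at most $\eta$, and $|F'''|\le F''$ and $|G_t'''|\le2G_t''$. Replacing $G_t$ by $G_{t+1}$ at $q_{t+1}$ loses at most $\eta\delta e^\eta n$. Hence
\begin{equation}\label{e:gain}
E_{t+1}-E_t\ge\tfrac12\eta^2e^{-2\eta}\Big[x(1-x)d^2+(x-\tfrac13)^2(n-d^2)\Big]-\eta\delta e^\eta n .
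\end{equation}

Suppose $E_1\le E_t\le E_1+1$. We claim that the bracket is at least $\kappa n$ for an absolute constant $\kappa>0$. Since $F(p_t)\le E_1+1$, the factor $x(1-x)$ is bounded away from zero. If $F(p_t)\ge F(0)/2$, then so is $|x-\frac13|$, and the claim follows. Otherwise $G_t(q_t)\ge\log3+F(0)/2$. Then $n\ge\frac23$ and $|q_t|$ is bounded away from zero. So $|d|$ is bounded away from zero, and the claim follows again.

Choose $\delta\le\frac12\kappa\eta e^{-3\eta}$ with $\eta\delta e^\eta\le1$. By \eqref{e:gain}, $E_t$ does not decrease while it lies in $[E_1,E_1+1]$. Above this interval it decreases by at most $1$ in one step. So it never falls below $E_1$.\qed

\subsubsection{Proof of Lemma~\ref{l:tube}}
Write $h_t=H(\xi_t)$ and $\Delta_t=h_{t+1}-h_t$. Let $\E_t$ denote expectation given the play before time $t$. We have
\[
\xi_{t+1}=\sqrt{\tfrac t{t+1}}\,\big(\xi_t+ct^{-1/2}(b_t,-a_t)\big),\qquad\E_t\ip{\nabla H(\xi_t)}{(b_t,-a_t)}=0 .
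\]
Uniformly for $\xi_t$ in a bounded set, Taylor's formula gives $\Delta_t=O(t^{-1/2})$ and
\[
\E_t\Delta_t=\frac{\mu(\xi_t)}t+O(t^{-3/2}),\qquad\E_t\Delta_t^2=\frac{S(\xi_t)}t+O(t^{-3/2}),
\]
where
\[
\mu=\tfrac12c^2\big(\E_t[b_t^2]\,\partial_p^2H+\partial_q^2H\big)-\tfrac12\ip\xi{\nabla H},\qquad
S=c^2\big((\partial_pH)^2\partial_q^2H+(\partial_qH)^2\partial_p^2H\big).
\]
Both are continuous functions of $\xi$. Moreover, $\mu(0)>0$, and $S>0$ away from the origin.

\paragraph{Returns to a compact range.}
The function $H$ is convex and coercive, vanishes only at $0$, and has Hessian at most the identity. Hence $\sqrt{t+1}\,\E h_{t+1}\le\sqrt t\,\E h_t+c^2/\sqrt t$, and so $\E h_t\le2c^2$. By Fatou's lemma, $\liminf h_t<\infty$ almost surely.

In a small neighborhood of the origin, $\E_t\Delta_t\ge\mu(0)/(2t)$ for large $t$. Start the process at any large time and stop it on leaving this neighborhood. The stopped process is bounded and $\sum1/t=\infty$, so it leaves almost surely. Thus $\limsup h_t>0$ almost surely. The increments tend to zero on bounded sets. So almost surely there is an integer $R$ such that $h_t\in[1/R,R]$ infinitely often.

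\paragraph{Following a tube.}
Fix $R$. Choose smooth functions $0<l(r)<u(r)$ on $[1,2M]$ with $l(1)<1/R$, $u(1)>R$, and $(l,u)=(\alpha,\beta)$ for $r\ge2$. Let
\[
g(r,h)=(h-l(r))(u(r)-h),\qquad\psi=\max(g,0)^4 .
\]
The function $\psi$ is $C^3$. Suppose $h_t\in[1/R,R]$. For $t\le s\le2Mt$, let $Y_s=\psi(s/t,h_s)$ until this first vanishes, and let $Y_s=0$ afterwards. While $Y_s>0$,
\[
\E_sY_{s+1}-Y_s=\frac1s\Big[r\,\partial_r\psi+\mu\,\partial_h\psi+\tfrac12S\,\partial_h^2\psi\Big]+O(t^{-3/2}),\qquad r=s/t .
\]
The bracket is at least $6Sg^2(\partial_hg)^2-C_1g^3$. On the tube $\{g>0\}$ the function $S$ is bounded away from zero, and $(\partial_hg)^2=(u-l)^2-4g$. So the bracket is at least $C_2g^2-C_3g^3\ge-C_4g^4$, with positive constants $C_j$ independent of $t$. Therefore
\[
\E_tY_{s+1}\ge(1-C_4/t)\,\E_tY_s-O(t^{-3/2}).
\]
The initial value $Y_t$ is bounded away from zero. Iterating shows that $\E_tY_{2Mt}$ is also bounded away from zero for large $t$.

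Let $\mathcal E_t$ be the event that $\alpha<h_s<\beta$ throughout $[2t,2Mt]$. Since $\psi$ is bounded, there is $\pi_R>0$ such that, for all large $t$, the conditional probability of $\mathcal E_t$ is at least $\pi_R$ whenever $h_t\in[1/R,R]$.

For each $n$, L\'evy's zero--one law says that the conditional probability of $\bigcup_{s\ge n}\mathcal E_s$ converges almost surely to the indicator of this event. If $h_t\in[1/R,R]$ infinitely often, the limit is at least $\pi_R$ and hence equals one. This holds for every $n$ and $R$, so almost surely infinitely many of the events $\mathcal E_t$ occur.\qed

\end{document}
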